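\documentclass[aps,prl,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Stochastic Approach to Fisher Zeros and Loschmidt Peaks in the Thermodynamic Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the stochastic representation of quantum spin dynamics to control the Loschmidt amplitude of the quantum Ising model in the thermodynamic limit, in any dimension. For a quench from the polarized state to any field above a dimension-dependent threshold, we prove that Fisher zeros accumulate on a connected set which cuts the real time axis. The crossing is enforced by translation invariance and does not rely on integrability. We also show that the classical stochastic variables realize a weakly perturbed monomer--dimer gas. Its free energy gives the rate function on both sides of the peaks, with an error bound independent of the system size. On the square lattice, the strong-field peak has a singular profile and its height is fixed by Catalan's constant.
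\end{abstract}

\maketitle

Quantum simulators can now measure the probability that a many-body system returns to its initial state after a quench \cite{Jurcevic}. This has drawn attention to dynamical quantum phase transitions (DQPTs), whose hallmark is that the complex-time zeros of the return amplitude, or Fisher zeros, coalesce and cut the real axis as the system grows \cite{HPK,HeylReview}. Beyond one dimension, exact results are available in solvable cases, such as free fermions \cite{SchmittKehrein} and evolution with a classical Hamiltonian \cite{Heyl2015}.

Non-integrable models are much less well understood. De Nicola, Doyon and Bhaseen \cite{DDB} approached them through an exact mapping to classical stochastic processes \cite{Hogan,Galitski,Ringel}. For the quantum Ising model quenched from the polarized state to a strong field, they found sharp Loschmidt peaks on lattices of up to $3\times5$ sites, together with enhanced classical fluctuations. Improved sampling \cite{Begg2020,DeNicola2021,Begg2022} has since reached $7\times7$ and $5\times5\times5$ sites for related quenches. Tensor networks and cumulant methods have provided further evidence \cite{Hashizume,Brange}. The thermodynamic limit is nonetheless delicate. For the strong-field quench on cylinders, Ref.~\cite{DMS} found a transition at widths $3$, $4$ and $6$ but none at width $5$, and suggested that such transitions may be less stable in higher dimensions. The rigorous cluster expansion of Ref.~\cite{Wild} applies at short times, before any transition.

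In this manuscript, we analyze the stochastic average of Ref.~\cite{DDB} for arbitrarily large systems in every dimension. We obtain the rate function before and after the peaks with a controlled error (Theorem 1). We then prove that the Fisher zeros cut the real axis at every sufficiently strong, finite field (Theorem 2). We know of no earlier proof of either statement for this quench in $d\ge2$.

{\em Stochastic Formalism.}--- We consider $N=L^d$ spins $1/2$ on the periodic lattice $\Lambda=(\mathbb Z/L\mathbb Z)^d$ with $L\ge3$. The Hamiltonian is
\begin{equation}
\hat H=-J\sum_{\langle ij\rangle}\hat S_i^z\hat S_j^z-\Gamma\sum_j\hat S_j^x ,
\label{H}
\end{equation}
where $J,\Gamma>0$. For the initial state $\ket{\Downarrow}$ with all spins down, the Loschmidt amplitude and rate function are
\begin{equation}
A_L(t)=\bra{\Downarrow}e^{-i\hat Ht}\ket{\Downarrow},\qquad
\lambda_L(t)=-\frac2N\ln|A_L(t)| .
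\end{equation}
The Hubbard--Stratonovich decoupling of Ref.~\cite{DDB} can be written as a set of It\^o equations for single spinors,
\begin{equation}
d\ket{\psi_j}=i\Gamma\hat S^x\ket{\psi_j}\,dt+\hat S^z\ket{\psi_j}\,dB_j ,
\label{SDE}
\end{equation}
with $\ket{\psi_j(0)}=\ket{\downarrow}$. The vector $B$ is $\sqrt{iJ}\,D^{1/2}$ times a vector of independent real Brownian motions, where $D$ is the adjacency matrix of $\Lambda$. Thus $dB_i\,dB_j=iJD_{ij}\,dt$. The disentangling variables of Ref.~\cite{DDB} are the coordinates in $\ket{\psi_j}=e^{-\xi_j^z/2}(\ket{\downarrow}+\xi_j^+\ket{\uparrow})$, and their divergences are coordinate singularities \cite{Begg2020}. Equation (\ref{SDE}) is linear, so all its moments are finite and no trajectory is discarded.

For $S\subset\Lambda$, let $\hat H_S$ be the Hamiltonian (\ref{H}) restricted to the sites and bonds within $S$. By It\^o's rule, the drift of $\otimes_{j\in S}\ket{\psi_j}$ is generated by $-i\hat H_S$. Setting $a_j=\langle\downarrow\!|\psi_j\rangle=e^{-\xi_j^z/2}$, we obtain
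\begin{equation}
\Big\langle\prod_{j\in S}a_j\Big\rangle=\bra{\Downarrow}e^{-i\hat H_St}\ket{\Downarrow},
\label{moments}
\end{equation}
where the brackets on the left denote the noise average. The choice $S=\Lambda$ gives $A_L$. Equation (\ref{moments}) also continues all these moments to entire functions of $t$.

{\em Classical Cumulants.}--- For a set of sites $\gamma$, let $\kappa(\gamma)$ be the joint cumulant of the $a_j$ with $j\in\gamma$. The first cumulant is
\begin{equation}
c(t)=\langle a_j\rangle=\cos(\Gamma t/2),
\end{equation}
which vanishes at $t_n=(2n+1)\pi/\Gamma$, $n=0,1,\dots$. To bound the others, we fix $0<\epsilon\le1$ and consider complex times with
\begin{equation}
J|t|\le2\epsilon,\qquad \Gamma|\im t|\le2 .
\label{domain}
\end{equation}
Throughout, $C$, $\epsilon_0$ and the constants in $O(\cdot)$ depend only on $d$.

Expand the right side of Eq.~(\ref{moments}) in a Dyson series in $J$, and collect the terms that use exactly the set of bonds $E$. By inclusion--exclusion, their sum is $T(E)=\sum_{E'\subset E}(-1)^{|E\setminus E'|}A_{E'}$, where $A_{E'}$ is the amplitude with only the bonds $E'$ present. It therefore factorizes over the components of the graph $(S,E)$. Comparing with the moment--cumulant relation, $\kappa(\gamma)$ is the sum of $T(E)$, taken with $S=\gamma$, over the bond sets that connect $\gamma$. In particular it vanishes if $\gamma$ is disconnected.

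In each Dyson term the free propagators contribute a factor of at most $e$ per site, and each bond operator has norm $1/4$. Summing over the multiplicities of the bonds gives $|T(E)|\le e^{|\gamma|}(e^{J|t|/4}-1)^{|E|}\le e^{|\gamma|}\epsilon^{|E|}$. There are at most $2^{d|\gamma|}$ sets $E$, and those connecting $\gamma$ have $|E|\ge|\gamma|-1$. Hence
\begin{equation}
|\kappa(\gamma)|\le(2^de)^{|\gamma|}\,\epsilon^{|\gamma|-1}.
\label{cumulant}
\end{equation}
We write $w$ for the covariance of two neighbors. Its first-order term is $iJ\int_0^tg(t')^2dt'$, where
\begin{align*}
g(t')&=\bra{\downarrow}e^{i\Gamma(t-t')\hat S^x}\hat S^ze^{i\Gamma t'\hat S^x}\ket{\downarrow}\\
&=-\tfrac12\cos(\Gamma t/2-\Gamma t').
\end{align*}
This yields
\begin{equation}
w=iW+O(\epsilon^2),\qquad W(t)=\frac J8\Big(t+\frac{\sin\Gamma t}{\Gamma}\Big).
\label{W}
\end{equation}

It is convenient to treat the mean as a free variable $u$, and to define
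\begin{equation}
Z(u)=\sum_{\{\gamma\}}u^{N-\sum|\gamma|}\prod_\gamma\kappa(\gamma)=\prod_{j=1}^N(u-u_j).
\label{Z}
\end{equation}
The sum runs over collections of disjoint sets with $|\gamma|\ge2$, including the empty collection. Then $A_L=Z(c)$. The roots $u_j(t)$ will be confined by two scales,
\begin{equation}
\rho=K\epsilon^{1/2},\qquad r=K\epsilon^{2/3},\qquad K=16d^2\,2^de .
\end{equation}
We need a standard criterion for polymer gases \cite{GruberKunz}.

\smallskip
\noindent{\bf Lemma 1.} {\em Give each connected set with $|\gamma|\ge2$ a weight $|\zeta(\gamma)|\le(16d^2)^{-|\gamma|}$. Then $\Xi(S)=\sum_{\{\gamma\}}\prod_\gamma\zeta(\gamma)$, summed over disjoint collections in $S$, is non-zero.}
\smallskip

We show by induction on $|S|$ that $|\Xi(S)|\ge\frac12|\Xi(S\setminus j)|$ for $j\in S$. One has $\Xi(S)=\Xi(S\setminus j)+\sum_{\gamma\ni j}\zeta(\gamma)\,\Xi(S\setminus\gamma)$, and the induction hypothesis gives $|\Xi(S\setminus\gamma)|\le2^{|\gamma|-1}|\Xi(S\setminus j)|$. A connected set of $k$ sites containing $j$ can be traced by a walk of $2k-2$ steps from $j$, so there are at most $(4d^2)^k$ such sets. The claim follows from $\sum_{k\ge2}4^{-k}2^{k-1}<1/2$. $\square$

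Taking $\zeta(\gamma)=\kappa(\gamma)u^{-|\gamma|}$ and using Eq.~(\ref{cumulant}), we find $|u_j|<\rho$. For $|u|>\rho$ we may therefore expand
\begin{equation}
\frac1N\ln\frac{Z(u)}{u^N}=-\sum_{k\ge1}\frac{p_k}{k\,u^k},\qquad p_k=\frac1N\sum_ju_j^k ,
\label{series}
\end{equation}
where
\begin{equation}
p_1=0,\qquad p_2=-2dw,\qquad |p_k|\le\rho^k .
\label{pk}
\end{equation}
By the linked-cluster theorem \cite{FV}, $Np_k$ is a sum over linked families of sets $\gamma$ of total size $k$. For $k<L$ such a family cannot wind around the lattice, and the sum per site equals that on $\mathbb Z^d$. Thus {\em $p_k$ is independent of $L$ for $L>k$}.

{\em Loschmidt Amplitude.}--- The series (\ref{series}) gives no information for $|c|<\rho$, which is where the peaks form. To enter this region we sum the first two cumulants exactly. If the $a_j$ were Gaussian, $Z(u)$ would reduce to the monomer--dimer partition function \cite{ACM}
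\begin{equation}
M(u,w)=\sum_{\mathsf m}w^{|\mathsf m|}u^{N-2|\mathsf m|}=\prod_{j=1}^N(u-i\sqrt w\,y_j),
\label{M}
\end{equation}
where $\mathsf m$ runs over sets of disjoint bonds. Heilmann and Lieb \cite{HL} proved that the $y_j$ are real, with $|y_j|\le2\sqrt{2d-1}$. More generally, they proved that $M\ne0$ for site-dependent monomer weights that all lie strictly on one side of the line $\mathcal L=i\sqrt w\,\mathbb R$. The empirical distribution $\mu^{(L)}$ of the $y_j$ is even. As $L\to\infty$ it converges weakly to the matching measure $\mu_d$ of $\mathbb Z^d$ \cite{ACH}. Away from $\mathcal L$, the higher cumulants have little effect.

\smallskip
\noindent{\bf Lemma 2.} {\em Let $t$ satisfy Eq.~(\ref{domain}), let $w\ne0$, and let $\delta=\mathrm{dist}(u,\mathcal L)\ge2r$. Then $Z(u)\neq0$ and}
\begin{equation}
\frac1N\Big|\ln\Big|\frac{Z(u)}{M(u,w)}\Big|\Big|\le\Big(\frac r\delta\Big)^3 .
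\label{gauss}
\end{equation}

Write $x^S=\prod_{j\in S}x_j$. Let $P(x)=\sum_SP_Sx^S$ be the polymer sum $\Xi(\Lambda)$ with weights $\kappa(\gamma)x^\gamma$ for $|\gamma|\ge3$, and zero weight for pairs. Since $|\gamma|-1\ge2|\gamma|/3$, Lemma 1 shows that $P\ne0$ when all $|x_j|<1/r$. Let $Q(x')=\sum_SQ_Sx'^S$ be the monomer--dimer partition function with monomer weights $u+x_j'$. It is non-zero when all $|x_j'|<\delta$, and $Q_S$ is the partition function (\ref{M}) on $\Lambda\setminus S$. The polynomial
\begin{equation}
F(\tau)=\sum_SP_SQ_S\,\tau^{|S|}
\end{equation}
therefore satisfies $F(0)=M(u,w)$ and $F(1)=Z(u)$.

We locate its zeros by Asano contraction \cite{Asano,Ruelle}. Rescale the variables so that $P(x)Q(x')$ has no zeros in the open unit polydisc. As a function of one pair of variables it has the form $b_0+b_1x_j+b_2x_j'+b_3x_jx_j'$, with $b_0\ne0$. Setting $x_j=x_j'$ gives a polynomial with no roots in the unit disc, so $|b_3|\le|b_0|$. Hence the contracted expression $b_0+b_3\tau_j$ is non-zero for $|\tau_j|<1$. Contracting every site in turn and undoing the rescaling shows that $F(\tau)\ne0$ for $|\tau|<\delta/r$.

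It follows that $F(\tau)=F(0)\prod_{j=1}^N(1-\beta_j\tau)$ with $|\beta_j|\le r/\delta\le1/2$. As $F$ has no linear or quadratic term, $\sum_j\beta_j=\sum_j\beta_j^2=0$. The left side of Eq.~(\ref{gauss}) is then at most $\sum_{k\ge3}(r/\delta)^k/k\le(r/\delta)^3$. $\square$

\smallskip
\noindent{\bf Theorem 1.} {\em There is an $\epsilon_0>0$ with the following property. Let $t>0$, $\epsilon=Jt\le\epsilon_0$ and $|c(t)|\ge4K\epsilon^{2/3}$. Then $\lambda=\lim_{L\to\infty}\lambda_L$ exists and is real analytic near $t$, and}
\begin{equation}
\lambda(t)=-\frac12\int d\mu_d(y)\,\ln\big(c^4+W^2y^4\big)+O\Big(\frac{\epsilon^2}{|c|^3}\Big).
\label{rate}
\end{equation}
{\em The same formula holds for every $\lambda_L$, with $\mu^{(L)}$ in place of $\mu_d$.}
\smallskip

For real $t$ one has $W\ge\epsilon/16$, so $\arg w=\pi/2+O(\epsilon)$. For small $\epsilon_0$ this gives $\mathrm{dist}(c,\mathcal L)\ge0.6|c|>2r$. Lemma 2 and Eq.~(\ref{M}) then yield $\lambda_L=-\int d\mu^{(L)}\ln|c^2+wy^2|+O(\epsilon^2/|c|^3)$. Since $|c^2+iWy^2|\ge\max(c^2,Wy^2)$, replacing $w$ by $iW$ changes the argument of the logarithm by a relative amount $O(\min\{\epsilon,\epsilon^2/c^2\})$. This proves the formula at finite $L$.

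All the $u_j$ lie in the convex compact set defined by $|u|\le\rho$ and $\mathrm{dist}(u,\mathcal L)\le2r$, which does not contain $c$. By Runge's theorem, $\ln(c-u)$ is a uniform limit of polynomials in $u$ on this set. Each $p_k$ is eventually independent of $L$, so $\lambda_L=-2N^{-1}\sum_j\ln|c-u_j|$ converges. The same reasoning applies in an $L$-independent complex neighborhood of $t$. There the $\lambda_L$ are harmonic and uniformly bounded, so their limit is harmonic, and hence real analytic. $\square$

The peaks have width $|c|\sim\epsilon^{1/2}$, whereas the excluded window is $|c|\lesssim\epsilon^{2/3}$. Equation (\ref{rate}) thus covers all but a vanishing fraction of each peak as $\Gamma/J\to\infty$.

The same scales account for the classical signatures reported in Ref.~\cite{DDB}. Because $D_{jj}=0$, each $B_j$ is an isotropic planar Brownian motion, with $\langle|B_j|^2\rangle=\nu Jt$ and $\nu=N^{-1}\mathrm{Tr}|D|$. Iterating Eq.~(\ref{SDE}) gives $a_j=c+\int_0^tg\,dB_j$, up to a remainder of root mean square $O(\epsilon)$. The integral is a complex Gaussian of variance $\nu W$. Typical fluctuations of $\re\xi_j^z=-\ln|a_j|^2$ are therefore $O(\epsilon^{1/2})$ away from the peaks. At $t_n$ they are of order one, and $\re\xi_j^z+\ln(\nu W)$ tends to a Gumbel distribution as $\epsilon\to0$. The single-site distribution depends on the lattice only through $\nu$, which explains its insensitivity to $N$. Collective behavior enters through the correlations between sites.

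{\em Fisher Zeros.}--- For $J=0$ one has $A_L=c^N$, with a zero of order $N$ at each $t_n$. Interactions split this zero. If it were to split into two groups on opposite sides of the real axis, the transition would be lost. We now show that this cannot happen.

\smallskip
\noindent{\bf Theorem 2.} {\em There is an $\epsilon_0>0$ with the following property. Let $\epsilon=Jt_n\le\epsilon_0$. Then $A_L$ has exactly $N$ zeros in the disc $\Gamma|t-t_n|\le1/2$, counted with multiplicity. In the variable $\Gamma(t-t_n)$, they lie within $C\epsilon^{2/3}$ of the segment $e^{-i\pi/4}[-C\epsilon^{1/2},C\epsilon^{1/2}]$. At fixed $J$, $\Gamma$ and $n$:}

{\em (a) For every $\delta>0$ there is a $b>0$ such that, for all large $L$, $A_L$ and $A_{L+1}$ together have at least $bL$ of these zeros in the strip $|\im t|<\delta$.}

{\em (b) The accumulation points of these zeros as $L\to\infty$ contain a connected set that meets both $\im t>0$ and $\im t<0$.}
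\smallskip

The idea is that a gap between two groups of zeros would force the fraction of zeros in each group to be exactly the same for $L$ and $L+1$. This is impossible, since the two volumes are coprime. The argument is akin to gap labelling for the Lee--Yang zeros of chains \cite{Baake,Damanik}, and to the use of coprime sizes in Lieb--Schultz--Mattis constraints \cite{Oshikawa}.

We first locate the zeros. We use $c$ as a coordinate on $|c|\le1/2$, through $\Gamma(t-t_n)=2(-1)^{n+1}\arcsin c$. This conformal map sends real points, and only real points, to real times. Its image satisfies Eq.~(\ref{domain}) and contains the disc in the theorem. We take $\epsilon_0$ small enough that $2\rho<1/2$. For $\rho\le|c|\le1/2$ there are no zeros, and for $2\rho\le|c|\le1/2$ Eq.~(\ref{series}) gives
\begin{equation}
A_L=c^Ne^{Nf_L(c)},\qquad f_L(c)=-\sum_{k\ge2}\frac{p_k(t(c))}{k\,c^k}.
\label{fL}
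\end{equation}
The function $f_L$ is holomorphic and single-valued. By the argument principle there are exactly $N$ zeros $c_j$, all with $|c_j|<\rho$. At these points Eq.~(\ref{W}) gives $w=i\epsilon/8+O(\epsilon^{3/2})$. Lemma 2 then places them within $O(\epsilon^{2/3})$ of the line $e^{-i\pi/4}\mathbb R$, which proves the stated confinement.

Next we show that there are zeros on both sides of the axis. Set $z=c/\rho$, so that $|z_j|<1$. For $p\ge1$, the argument principle and an integration by parts give
\begin{equation}
m_p\equiv\frac1N\sum_jz_j^p=-\frac{p}{2\pi i}\oint dz\,z^{p-1}f_L .
\label{mp}
\end{equation}
On $|c|=1/2$, Eqs.~(\ref{W}) and (\ref{pk}) give $f_L=idW/c^2+O(\epsilon^{3/2})$. Since $W(t_n)=\epsilon/8$, we obtain
\begin{equation}
m_1=O(\epsilon^{1/2}),\qquad m_2=-\frac{id}{4K^2}+O(\epsilon^{1/2}).
\label{m12}
\end{equation}
Suppose that all the $z_j$ lie in one closed half-plane bounded by $\im z=v$. Then $N^{-1}\sum_j|\im z_j|\le|m_1|+2|v|$, and so $|\im m_2|\le2|m_1|+4|v|$. For $|v|\le\eta_0\equiv d/(32K^2)$ and small $\epsilon_0$, this contradicts Eq.~(\ref{m12}). Thus every $A_L$ has zeros strictly above and strictly below each such line.

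We now compare the sizes $L$ and $L+1$, writing $N'=(L+1)^d$. Define
\begin{equation}
G_L(z)=\frac1N\sum_j\frac1{z-z_j},\qquad \Delta=G_L-G_{L+1}.
\end{equation}
The series for $f_L$ and $f_{L+1}$ agree for $k<L$, so $|f_L-f_{L+1}|\le2^{2-L}$ on $|z|=2$. By Eq.~(\ref{mp}), the two values of $m_p$ differ by at most $p\,2^{p+2-L}$. Expanding $G_L=\sum_{p\ge0}m_pz^{-p-1}$ gives
\begin{equation}
|\Delta(z)|\le2^{1-L}\qquad\text{for }|z|\ge4 .
\label{small}
\end{equation}
On the other hand, suppose that a contour avoids the zeros and encloses $n_L$ and $n_{L+1}$ of them for the two sizes. Because $N$ and $N'$ are coprime,
\begin{equation}
\Big|\oint\frac{dz}{2\pi i}\,\Delta\Big|=\Big|\frac{n_L}N-\frac{n_{L+1}}{N'}\Big|\ge\frac1{(L+1)^{2d}},
\label{coprime}
\end{equation}
unless both fractions equal $0$ or both equal $1$. Parts (a) and (b) follow from the conflict between Eqs.~(\ref{small}) and (\ref{coprime}).

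To prove (a), fix $0<\eta\le\eta_0$. Let $k$ be the total number of zeros of $A_L$ and $A_{L+1}$ with $|\im z|<2\eta$, and let $q(z)$ be the monic polynomial with these roots. In the rectangle $|\re z|\le4$, $|\im z|\le\eta$, the function $q\Delta$ is holomorphic and bounded by $R=2\cdot6^k/\eta$. On the vertical sides it is bounded by $2^{-L}R$, by Eq.~(\ref{small}). The harmonic function
\begin{equation}
\omega(z)=\frac{\cos(\pi\im z/2\eta)\cosh(\pi\re z/2\eta)}{\cosh(2\pi/\eta)}
\end{equation}
vanishes on the horizontal sides and is at most $1$ on the vertical sides. The maximum principle therefore gives $|q\Delta|\le2^{-L\omega}R$. For $|\im z|\le\eta/2$ one has $\omega\ge\alpha\equiv e^{-2\pi/\eta}/2$.

By Chebyshev's bound for monic polynomials, there is a $v\in[-\eta/2,\eta/2]$ such that $\prod|v-\im z_j|\ge(\eta/4)^k$, where the product runs over the roots of $q$. The line $\im z=v$ is then free of zeros. Along it $|q|\ge(\eta/4)^k$, and so
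\begin{equation}
|\Delta|\le\frac2\eta\Big(\frac{24}\eta\Big)^k2^{-\alpha L}
\label{online}
\end{equation}
for $|\re z|\le4$. Take as contour the boundary of the rectangle $|\re z|\le4$, $v\le\im z\le4$. Its length is at most $25$, and by Eq.~(\ref{small}) the bound (\ref{online}) holds on all four sides. We showed above that $0<n_L<N$ for this contour. Equation (\ref{coprime}) then gives
\begin{equation}
(k+1)\ln\frac{24}\eta\ge\alpha L\ln2-2d\ln(L+1).
\end{equation}
As $\eta$ can be arbitrarily small, this proves (a).

To prove (b), let $\mathcal Z$ be the compact set of accumulation points in the $z$ plane, and let $U$ be the unbounded component of its complement. Suppose that $\mathbb C\setminus U$ is a disjoint union of non-empty compact sets $X_1$ and $X_2$. Each contains points of $\mathcal Z$, namely its boundary points. Choose a cycle in $U$ with winding number $1$ about $X_1$ and $0$ about $X_2$. Choose also a bounded connected open set, with closure in $U$, that contains this cycle and the annulus $4\le|z|\le5$.

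For large $L$ all the zeros are close to $\mathcal Z$, so $\Delta$ is holomorphic and uniformly bounded on this open set. It is exponentially small in $L$ on the annulus. By the two-constants theorem \cite{Ransford}, it is also exponentially small on the cycle. Equation (\ref{coprime}) then forces $n_L/N=n_{L+1}/N'\in\{0,1\}$ for all large $L$. The fraction is eventually constant, so either $X_1$ or $X_2$ contains no accumulation point, which is a contradiction.

Hence both $U$ and $\mathbb C\setminus U$ are connected. In the plane this implies that their common boundary, which is a subset of $\mathcal Z$, is connected. This boundary contains the highest and lowest points of $\mathcal Z$, where $\im z\ge\eta_0$ and $\im z\le-\eta_0$ respectively. $\square$

The proof is not specific to Ising exchange. For nearest-neighbor couplings $J_x$, $J_y$, $J_z$, the cumulants defined by Eq.~(\ref{moments}) obey a bound of the form (\ref{cumulant}), and the first-order term of $w(t_n)$ is $i(J_y+J_z-2J_x)t_n/8$. Parts (a) and (b) therefore hold whenever $J_y+J_z\ne2J_x$, with constants that depend on the ratios of the couplings. On a cylinder of fixed width, by contrast, all volumes share a common factor and the argument no longer forbids gaps. This is consistent with the width dependence found in Ref.~\cite{DMS}.

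{\em Higher Dimensions.}--- The dimensionality enters through the shape of the peaks. In terms of $s=c/\sqrt W$, Eq.~(\ref{rate}) reads
\begin{align}
\lambda&=-\ln W+\Phi_d(s)+O\big(\epsilon^{1/2}/|s|^3\big),\label{scaling}\\
\Phi_d(s)&=-\frac12\int d\mu_d(y)\,\ln(s^4+y^4).
\end{align}
The maximum of $\Phi_d$ at $s=0$ corresponds to close packing of the dimers. For even $L$ one has $\mu^{(L)}([-s,s])\le Cs$ for all $s>0$ \cite{Csikvari}, so $\ln|y|$ is uniformly integrable. It follows that $\Phi_d(0)=-2h_d$, where $h_d=\lim N^{-1}\ln M(0,1)$ is the entropy per site of dimer coverings for even $L$.

In one dimension $\mu_1$ has density $1/(\pi\sqrt{4-y^2})$, which gives the kink $\Phi_1(s)=-|s|/\sqrt2+o(s)$. On the square lattice $h_2=\mathcal G/\pi$, where $\mathcal G$ is Catalan's constant \cite{Kasteleyn}. The height of the peak at $t_n$ is therefore
\begin{equation}
\lambda=\ln\frac{8\Gamma}{(2n+1)\pi J}-\frac{2\mathcal G}\pi+o(1),
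\label{height}
\end{equation}
where the limits are taken in the order $L\to\infty$, $\Gamma/J\to\infty$, $s\to0$.

The two-dimensional profile is also singular:
\begin{equation}
\limsup_{s\to0}\frac{\Phi_2(0)-\Phi_2(s)}{|s|^{4/3}}>0 .
\label{singular}
\end{equation}
Since $\Phi_2$ is even, it is not twice differentiable at $s=0$. To see this we slide dimers along the paths of Temperley's bijection \cite{KPW}. Take a dimer covering with $L$ even. If a site $v$ is paired with $v'=v+\mathbf e$, call $v+2\mathbf e$ its successor. Consider a sequence of successors $v_0,\dots,v_{k-1}$ inside a box of side less than $L$. These sites are distinct. Otherwise the path would close into a simple polygon with corners in $v_0+2\mathbb Z^2$, whose sites are paired among themselves. Its area and perimeter would be multiples of $4$. By Pick's theorem it would enclose an odd number of sites, which cannot be covered by dimers.

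Now pair $v_i'$ with $v_{i+1}$ instead, for $i<k-1$. This leaves monomers at $v_0$ and $v_{k-1}'$. Given which monomer is $v_{k-1}'$ and which of its neighbors is $v_{k-1}$, the path can be retraced by following successors to the other monomer. The move is therefore at most $8$-to-$1$. We apply it, or leave the covering unchanged, independently in disjoint boxes of side $5\ell$. In each box $v_0$ ranges over the central $\ell\times\ell$ square and $1\le k\le\ell$. For $x>0$ this gives
\begin{equation}
M(x,1)\ge M(0,1)\,\big(1+\ell^3x^2/8\big)^{\lfloor L/5\ell\rfloor^2}.
\end{equation}
Taking $x\le1$, $\ell=\lceil x^{-2/3}\rceil$ and $L\to\infty$, we find
\begin{equation}
\frac12\int d\mu_2(y)\ln\Big(1+\frac{x^2}{y^2}\Big)\ge\frac{\ln(9/8)}{100}\,x^{4/3}.
\end{equation}
The left side equals $\int_0^\infty ds\,\mu_2([-s,s])\,x^2/[s(s^2+x^2)]$. If $\mu_2([-s,s])$ were $o(s^{4/3})$, dominated convergence would make this integral $o(x^{4/3})$, a contradiction. Finally, $\Phi_2(0)-\Phi_2(s)\ge\frac12(\ln2)\,\mu_2([-s,s])$ for $s>0$, which proves Eq.~(\ref{singular}). The exponent $4/3$ is only a bound. A heuristic scaling argument, based on the inverse square root decay of monomer correlations \cite{FisherStephenson}, suggests the value $8/7$.

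{\em Conclusions.}--- We have carried the stochastic approach to the Loschmidt amplitude from small lattices to the thermodynamic limit. At strong fields, and in every dimension, the Fisher zeros cut the real time axis, and the rate function is a monomer--dimer free energy up to a controlled error. Two limitations should be noted. First, our threshold $\epsilon_0$ is small and has not been optimized, so the proofs do not cover the value $\Gamma=8J$ simulated in Ref.~\cite{DDB}. Second, at fixed $\Gamma$ the transition is established in the sense of Fisher zeros. For $d\ge2$ the lower bound $bL$ is subextensive, and it does not by itself imply that $\lambda(t)$ is non-analytic. We have proved non-analyticity only for the strong-field profiles in $d=1$ and $d=2$. It would be interesting to determine the behavior of $\lambda$ inside the window $|c|\lesssim\epsilon^{2/3}$, and to follow the crossing towards the quantum critical field.

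\end{document}
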